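# A short proof of the Brannan–Daws–Samei invertibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a non-degenerate completely bounded representation of the convolution algebra of a locally compact quantum group. Brannan, Daws and Samei proved that the corepresentation of $\pi$ is invertible if and only if $\pi^*$ is also completely bounded. We prove their theorem, including its degenerate form, by applying the antipode to the corepresentation identity written in terms of the left and right regular unitaries. We also show that, with no non-degeneracy assumption, $\pi^*$ is completely bounded exactly when the corepresentation has closed range.

## 1. Introduction

Let $\mathbb G=(M,\Delta)$ be a locally compact quantum group in the sense of Kustermans and Vaes [KV1, KV2], with antipode $S$. Write $K=L^2(\mathbb G)$ and $M_*=L^1(\mathbb G)$. We abbreviate "completely bounded" to "cb" and use leg numbering.

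The cb maps $\pi:M_*\to B(H)$ correspond isometrically to the operators $V_\pi\in M\bar\otimes B(H)$ through $\pi(\omega)=(\omega\otimes\iota)V_\pi$ [ER, Chapter 7]. The map $\pi$ is a homomorphism if and only if $V=V_\pi$ is a *corepresentation*:
$$(\Delta\otimes\iota)V=V_{13}V_{23}.$$

Let $\mathcal D$ be the space of those $\omega\in M_*$ for which $\omega\circ S$ extends to a functional $\check\omega\in M_*$. Put $\bar\omega(x)=\overline{\omega(x^*)}$. The usual dense $*$-subalgebra of $M_*$ is $L^1_\sharp=\{\omega:\bar\omega\in\mathcal D\}$, with involution $\omega^\sharp=\check{\bar\omega}$. Define
$$\check\pi(\omega)=\pi(\check\omega)\quad(\omega\in\mathcal D),\qquad \pi^*(\omega)=\pi(\omega^\sharp)^*\quad(\omega\in L^1_\sharp).$$
We call these maps cb if they extend to cb maps on $M_*$. Since $\pi^*(\bar\omega)=\check\pi(\omega)^*$, one is cb if and only if the other is, and then $V_{\pi^*}=V_{\check\pi}^*$. Finally, put
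$$H_e=\overline{\operatorname{span}}\ \pi(M_*)H,\qquad N=\bigcap_{\omega\in M_*}\ker\pi(\omega).$$
The symbol $\dotplus$ denotes a direct sum that need not be orthogonal.

The main theorem of [BDS] (Theorems 3.3, 4.7 and 4.9 there, in the arXiv numbering) is the following.

**Theorem 1.** *Let $\pi:M_*\to B(H)$ be a cb homomorphism, and let $V=V_\pi$.*

**(a)** *Suppose that $\pi^*$ is cb, and let $U=V_{\check\pi}$. Then $H=H_e\dotplus N$, and*
$$UV=VU=1\otimes Q,$$
*where $Q$ is the idempotent onto $H_e$ along $N$. Both $U$ and $V$ have range $K\otimes H_e$, and they restrict to mutually inverse operators on this space.*

**(b)** *Suppose that $V$ is invertible. Then $\pi^*$ is cb, $V_{\check\pi}=V^{-1}$, and $V$ is a multiplier of $C_0(\mathbb G)\otimes B_0(H)$, where $B_0$ denotes the compact operators.*

*In particular, for non-degenerate $\pi$, the operator $V$ is invertible if and only if $\pi^*$ is cb.*

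### Previous proofs

The hard part is (a). Its proof in [BDS], which builds on work of Brannan and Samei on Fourier algebras [BrS], has three stages.

1. It constructs a quantum analogue of $L^1(G)\cap A(G)$, using the dual Haar weight, its modular group, its Tomita operator and a smearing argument (Lemma 4.1, Propositions 4.2 and 4.3).
2. It uses expansions in the extended Haagerup tensor product to show that coefficients of $\pi$ give cb multipliers of $L^1(\widehat{\mathbb G})$ (Theorem 4.5, Proposition 4.6).
3. It extracts a one-sided inverse from these multipliers, and repeats the argument for $\pi^*$ and for the opposite quantum group.

I know of no other proof of (a). Daws [D, Proposition 4.1] gave a short proof of the multiplier statement, but it assumes that $V$ has a right inverse, so it cannot replace stages 1 and 2. Recent work such as [KY] still quotes [BDS] for the consequence that isometric corepresentations are unitary.

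Part (b) is deduced in [BDS] from a characterisation of the antipode by infinite sums [KV1, Corollary 5.34]. For unitary $V$ it goes back to Woronowicz [W, Theorem 1.6].

### What is new

The main contribution is the proof of (a) in Section 3. It consists of two one-line computations and a paragraph of linear algebra. It needs only basic properties of the antipode and the regular unitaries, listed in Section 2. The dual quantum group, multipliers and Haagerup tensor products play no role, and there is no computation with weights or modular operators. The first computation, read backwards, proves (b) without [KV1, Corollary 5.34].

Section 4 recovers the multiplier and similarity theorems of [BDS] by known arguments. Section 5 proves the following strengthening, which I have not seen in the literature.

**Theorem 2.** *For any cb homomorphism $\pi:M_*\to B(H)$, the map $\pi^*$ is cb if and only if $V_\pi$ has closed range. Every corepresentation that is bounded below or surjective is invertible.*

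This contains the fact that isometric and coisometric corepresentations are unitary [BDS, Corollaries 4.11 and 4.12].

## 2. The antipode on the first leg

We use three standard facts; see [KV2, Sections 1 and 4]. None of them concerns general corepresentations.

**(F1)** The map $S$ is $\sigma$-weakly closed and densely defined. Its domain $D(S)$ is a unital algebra, $S(1)=1$, and $S(xy)=S(y)S(x)$.

**(F2)** The left regular unitary $W\in M\bar\otimes B(K)$ satisfies
$$\Delta(x)=W^*(1\otimes x)W,\qquad S\big((\iota\otimes\mu)W\big)=(\iota\otimes\mu)(W^*)\quad(\mu\in B(K)_*).$$
The slices $(\iota\otimes\mu)W$ form a $\sigma$-weak core for $S$. Moreover, $W$ is a multiplier of $C_0(\mathbb G)\otimes B_0(K)$.

**(F3)** With the flipped coproduct, $\mathbb G^{\rm op}=(M,\Delta^{\rm op})$ is a locally compact quantum group with antipode $S^{-1}$.

The source uses the $\sigma$-strong$^*$ topology, which gives the same closures of linear subspaces. The last two assertions of (F2) are needed only for part (b).

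Let $Z\in M\bar\otimes B(K)$ be the adjoint of the left regular unitary of $\mathbb G^{\rm op}$. By (F2) and (F3),
$$\Delta^{\rm op}(x)=Z(1\otimes x)Z^*,\qquad S\big((\iota\otimes\mu)Z\big)=(\iota\otimes\mu)(Z^*).$$

The pre-annihilator of the graph of $S$ is $\{(\check\omega,-\omega):\omega\in\mathcal D\}$. The graph is $\sigma$-weakly closed, so the Hahn–Banach theorem gives
$$(x,y)\in\operatorname{Graph}(S)\iff \check\omega(x)=\omega(y)\ \text{ for all }\omega\in\mathcal D. \tag{1}$$
Taking $x=0$ shows that $\mathcal D$ is norm dense in $M_*$.

For a Hilbert space $L$ and $X,X'\in M\bar\otimes B(L)$, write $\mathbf S(X)=X'$ if
$$(\check\omega\otimes\iota)X=(\omega\otimes\iota)X'\qquad\text{for all }\omega\in\mathcal D. \tag{2}$$
By density of $\mathcal D$, there is at most one such $X'$. The statement "$\check\pi$ is cb and $V_{\check\pi}=U$" says exactly that $\mathbf S(V_\pi)=U$.

**Lemma 3.**

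1. *$\mathbf S(X)=X'$ if and only if $\big((\iota\otimes\mu)X,(\iota\otimes\mu)X'\big)\in\operatorname{Graph}(S)$ for all $\mu\in B(L)_*$. It suffices to check a set of functionals $\mu$ that separates the points of $B(L)$.*
2. *If $\mathbf S(X)=X'$ and $b,c\in B(L)$, then $\mathbf S\big((1\otimes b)X(1\otimes c)\big)=(1\otimes b)X'(1\otimes c)$.*
3. *If $\mathbf S(X)=X'$ and $\mathbf S(Y)=Y'$, then*
$$\mathbf S(X_{12}Y_{13})=Y'_{13}X'_{12},\qquad \mathbf S(Y_{13}X_{12})=X'_{12}Y'_{13}.$$

*Proof.* For 1, apply $\mu$ to (2) and use (1). For 2, multiply (2) by $b$ and $c$. For 3, note that
$$(\iota\otimes\mu\otimes\nu)(X_{12}Y_{13})=(\iota\otimes\mu)(X)\,(\iota\otimes\nu)(Y),$$
and likewise in the other order. Product functionals separate points, so the claim follows from 1 and $S(xy)=S(y)S(x)$. ∎

In particular, $\mathbf S(W)=W^*$ and $\mathbf S(Z)=Z^*$.

## 3. Proof of Theorem 1

The corepresentation identity and its flip read
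$$W_{12}^*V_{23}W_{12}=V_{13}V_{23},\qquad Z_{12}V_{23}Z_{12}^*=V_{23}V_{13}. \tag{3}$$
Rewrite them as
$$V_{23}W_{12}=(W_{12}V_{13})V_{23},\qquad Z_{12}V_{23}=V_{23}(V_{13}Z_{12}). \tag{4}$$
This is Fell's absorption principle in the form familiar from [BaS] and [W].

### Part (a)

By hypothesis, $\mathbf S(V)=U$. Apply $\mathbf S$ to (4). The factor $V_{23}$ does not involve the first leg, so Lemma 3 gives
$$V_{23}W_{12}^*=U_{13}W_{12}^*V_{23},\qquad Z_{12}^*V_{23}=V_{23}Z_{12}^*U_{13}.$$
Multiply the first equation by $W_{12}$ on the right, and the second by $Z_{12}$ on the left. By (3),
$$\boxed{\,V_{23}=U_{13}V_{13}V_{23},\qquad V_{23}=V_{23}V_{13}U_{13}.\,}$$
Slicing the middle leg gives
$$UV\,(1\otimes\pi(\omega))=1\otimes\pi(\omega)=(1\otimes\pi(\omega))\,VU\qquad(\omega\in M_*).$$
With $\mathcal E=K\otimes H_e$ and $\mathcal N=K\otimes N$, this says that
$$UV=1\ \text{ on }\mathcal E,\qquad \operatorname{ran}(1-VU)\subseteq\mathcal N. \tag{5}$$

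The rest is linear algebra. Since $\mathcal D$ is dense, all first-leg slices of $U$, like those of $V$, lie in the norm closure of $\pi(M_*)$. These slices therefore map into $H_e$ and vanish on $N$. Hence $U$ and $V$ map into $\mathcal E$ and vanish on $\mathcal N$.

Thus $UV$ is $1$ on $\mathcal E$ and $0$ on $\mathcal N$, so $\mathcal E\cap\mathcal N=0$. By (5), every $\zeta\in K\otimes H$ decomposes as
$$\zeta=VU\zeta+(1-VU)\zeta\in\mathcal E+\mathcal N.$$
So $K\otimes H=\mathcal E\dotplus\mathcal N$, and both $UV$ and $VU$ are the idempotent onto $\mathcal E$ along $\mathcal N$. Pairing the first leg with a unit vector gives $H=H_e\dotplus N$, so this idempotent is $1\otimes Q$. Finally, $U$ and $V$ map into $\mathcal E$ and are mutually inverse on $\mathcal E$, so both have range $\mathcal E$. ∎

### Part (b)

Put $U=V^{-1}$. The first identity in (3) and its inverse give
$$W_{12}V_{13}=V_{23}W_{12}U_{23},\qquad U_{13}W_{12}^*=V_{23}W_{12}^*U_{23}. \tag{6}$$
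By Lemma 3(2), it follows that $\mathbf S(W_{12}V_{13})=U_{13}W_{12}^*$.

Fix $\nu\in B(H)_*$, and put $v=(\iota\otimes\nu)V$ and $u=(\iota\otimes\nu)U$. Lemma 3(1) gives
$$(wv,\ uS(w))\in\operatorname{Graph}(S)$$
for every $w=(\iota\otimes\mu)W$. These $w$ form a core and the graph is closed, so the same holds for every $w\in D(S)$. Taking $w=1$ gives $(v,u)\in\operatorname{Graph}(S)$. Hence $\mathbf S(V)=U$. That is, $\check\pi$ and $\pi^*$ are cb and $V_{\check\pi}=V^{-1}$.

The last assertion follows by the usual argument of [BaS] and [W], as in [BDS]. Every factor in
$$V_{13}=W_{12}^*V_{23}W_{12}U_{23}$$
is a multiplier of $C_0(\mathbb G)\otimes B_0(K)\otimes B_0(H)$. Compressing the middle leg by a rank-one projection shows that $V$ is a multiplier of $C_0(\mathbb G)\otimes B_0(H)$. ∎

## 4. Multipliers and similarity

This section shows that nothing is lost by bypassing the multiplier theory. The arguments are known and are included for completeness.

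Recall that $\widehat M=L^\infty(\widehat{\mathbb G})$ is the $\sigma$-weak closure of $\{(\omega\otimes\iota)W:\omega\in M_*\}$, and is a von Neumann algebra. The map $\hat\lambda(\hat\omega)=(\iota\otimes\hat\omega)(W^*)$ is an injective homomorphism $\widehat M_*\to M$ [KV2, Section 1].

**Corollary 4** ([BDS, Corollary 4.8]). *Let $\pi$ be a homomorphism such that $\pi$ and $\pi^*$ are cb. Let $\nu\in B(H)_*$ and $b=(\iota\otimes\nu)(V_\pi^*)$. There is a cb left multiplier $L$ of $\widehat M_*$ with*
$$\hat\lambda(L\hat\omega)=b\,\hat\lambda(\hat\omega),\qquad \|L\|_{cb}\le\|\pi\|_{cb}\|\pi^*\|_{cb}\|\nu\|.$$

*Proof.* We follow [D, Proposition 4.1]. By Theorem 1(a), $VU=1\otimes Q$ and $V(1\otimes Q)=V$. So (4) gives $V_{23}W_{12}U_{23}=W_{12}V_{13}$. Taking adjoints, we see that the normal map
$$\Theta:B(K)\to B(K),\qquad \Theta(y)=(\iota\otimes\nu)\big(U^*(y\otimes1)V^*\big),$$
satisfies $(\iota\otimes\Theta)(W^*)=(b\otimes1)W^*$. Its cb norm is at most $\|U\|\|V\|\|\nu\|$.

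Slicing the first leg shows that $\Theta(\widehat M)\subseteq\widehat M$. Slicing the second shows that $L\hat\omega=\hat\omega\circ\Theta|_{\widehat M}$ satisfies the stated formula. It is a left multiplier because $\hat\lambda$ is an injective homomorphism. ∎

Recall that $\mathbb G$ is *amenable* if there is a state $m$ on $M$ with $m((\iota\otimes\omega)\Delta(x))=m(x)\omega(1)$ for all $x\in M$ and $\omega\in M_*$.

**Corollary 5** ([BDS, Theorems 5.1 and 5.3]). *Let $\mathbb G$ be amenable. A homomorphism $\pi:L^1_\sharp\to B(H)$ is similar to a $*$-homomorphism if and only if both $\pi$ and $\pi^*$ extend to cb maps on $M_*$.*

*Proof.* Suppose both extend. The extension of $\pi$ is a homomorphism by density. By Theorem 1(a), $\pi$ is similar to $\pi|_{H_e}\oplus0$, and the corepresentation of $\pi|_{H_e}$ is invertible. So we may assume that $V$ is invertible.

Now use Day–Dixmier averaging, as in [BDS]. The formula $\mu((m\otimes\iota)X)=m((\iota\otimes\mu)X)$ defines a positive unital $B(L)$-bimodule map $m\otimes\iota:M\bar\otimes B(L)\to B(L)$. Put
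$$T=(m\otimes\iota)(V^*V)\ \ge\ \|V^{-1}\|^{-2}1.$$
Applying $m$ to the first leg of $(\Delta\otimes\iota)(V^*V)=V_{23}^*(V^*V)_{13}V_{23}$ gives $1\otimes T=V^*(1\otimes T)V$. Hence the corepresentation of $\theta=T^{1/2}\pi(\cdot)T^{-1/2}$ is an invertible isometry, so it is unitary. By Theorem 1(b), $V_{\theta^*}=(V_\theta^{-1})^*=V_\theta$. Thus $\theta$ is a $*$-homomorphism.

The converse does not need amenability. As in [BDS], it follows from Kustermans' theorem that every non-degenerate $*$-representation of $L^1_\sharp$ has the form $\omega\mapsto(\omega\otimes\iota)Y$ for a unitary corepresentation $Y$ [K1, Corollary 4.3]. Splitting off the zero part, we see that every $*$-representation $\theta=\theta^*$ is cb. If $\pi=A\theta(\cdot)A^{-1}$, then $\pi^*=(A^*)^{-1}\theta(\cdot)A^*$, so both are cb. ∎

Kustermans' theorem is used nowhere else in this paper.

## 5. Proof of Theorem 2

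Here we need one more standard fact, namely $M\cap\widehat M'=\mathbb C1$; see [D, Theorem 2.2] and its proof. Support-projection arguments related to the next lemma occur for isometries in [K2, Section 7] and for one-dimensional corepresentations in [DP, Section 3].

**Lemma 6.** *Every corepresentation $V$ satisfies $\ker V=K\otimes N$ and $\overline{\operatorname{ran}V}=K\otimes H_e$.*

*Proof.* Let $e\in M\bar\otimes B(H)$ be the orthogonal projection onto $\ker V$. By (4), $V_{23}W_{12}e_{23}=0$. Slicing the first leg shows that $\ker V$ is invariant under $\widehat M\otimes1$. This algebra is self-adjoint, so $e$ commutes with it. Hence all slices $(\iota\otimes\nu)e$ lie in $M\cap\widehat M'=\mathbb C1$, and so $e\in1\otimes B(H)$. Since $V$ vanishes on $K\otimes\alpha$ exactly when $\alpha\in N$, we get $\ker V=K\otimes N$.

The operator $V^*$ is a corepresentation of $\mathbb G^{\rm op}$. Its first-leg slices are the operators $\pi(\omega)^*$, whose common kernel is $H_e^\perp$. So $\ker V^*=K\otimes H_e^\perp$, which is the second claim. ∎

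*Proof of Theorem 2.* If $\pi^*$ is cb, then $V$ has closed range by Theorem 1(a).

Conversely, suppose that $V$ has closed range. Then its ampliations $A=V_{13}$ and $B=V_{23}$ do too, and $AB=W_{12}^*BW_{12}$ by (3). By Lemma 6, the three operators $A$, $B$ and $AB$ all have kernel $K\otimes K\otimes N$ and range $K\otimes K\otimes H_e$.

The equality $\ker AB=\ker B$ gives $\operatorname{ran}B\cap\ker A=0$. The equality $\operatorname{ran}AB=\operatorname{ran}A$ shows that $\operatorname{ran}B+\ker A$ is the whole space. Therefore
$$H=H_e\dotplus N.$$
So $V$ restricts to an invertible operator on $K\otimes H_e$, which is the corepresentation of $\pi_e=\pi|_{H_e}$. By Theorem 1(b), $\check\pi_e$ is cb. If $Q$ is the idempotent onto $H_e$ along $N$, then $\check\pi(\omega)=\check\pi_e(\omega)Q$. Hence $\check\pi$ and $\pi^*$ are cb.

Finally, if $V$ is bounded below or surjective, then it has closed range, and $N=0$ or $H_e=H$ respectively. The decomposition $H=H_e\dotplus N$ forces both equalities, so $V$ is invertible. ∎
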